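\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\Ahat}{\widehat{\mathcal{A}}_g}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\mpH}{\mathfrak{mp}(H')}
\newcommand{\Spp}{\mathbb{S}\mathrm{p}^+(H')}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ad}{ad}

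\begin{document}

\title[Rational vertex algebras and abelian varieties]{Rational vertex algebras\\ and abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strongly rational vertex operator algebras whose sheaves of coinvariants extend from moduli of curves to moduli of abelian varieties. In genus at least three, an extension as a sheaf exists if and only if all simple modules are invertible, and in that case there is a unique extension as a vector bundle with a twisted $\mathscr{D}$-module structure. For lattice vertex algebras we construct the extension as a quotient of the vertex algebra, by means of a group of outgoing states. We also answer a question of Tarasca on the Lie algebra of outgoing states: this quotient is defined by a Lie algebra of modes of vertex operators exactly at the extended Jacobians.
\end{abstract}

\maketitle

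\section*{Introduction}

A vertex operator algebra (VOA) $V$ of central charge $c$ determines a \textit{sheaf of coinvariants} $\VV_{\Mg}(V)$ on the moduli stack of curves. It carries an action of the Atiyah algebra $\frac c2\mathscr{F}_\Lambda$, where $\Lambda$ is the Hodge line bundle \cite{FBZ,DGT1}. Let $J\colon\Mg\to\Ag$ be the Torelli map to the stack of principally polarized abelian varieties (PPAVs). Tarasca \cite{Tar2} asked whether sheaves of coinvariants are pulled back along $J$. Building on \cite{ADC,Tar1}, he proved that they are for Heisenberg vertex algebras, and he left open the case of lattice vertex algebras.

We settle the question for all \textit{strongly rational} VOAs, that is, for those that are of CFT type, self-contragredient, rational, and $C_2$-cofinite.

\begin{thm}\label{thm:class}
Let $V$ be a strongly rational VOA of central charge $c$, and let $g\geq3$. The following are equivalent:
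\begin{enumerate}[(i)]
\item $\VV_{\Mg}(V)\cong J^*\mathscr{E}$ for some sheaf of $\OO$-modules $\mathscr{E}$ on $\Ag$.
\item $\VV_{\Mg}(V)$, with its twisted $\mathscr{D}$-module structure, is the pull-back of a vector bundle on $\Ag$ with an action of $\frac c2\mathscr{F}_\Lambda$.
\item Every simple $V$-module is invertible for the fusion product.
\end{enumerate}
The bundle in (ii), with its action, is unique up to isomorphism.
\end{thm}

Thus coinvariants extend for lattice VOAs and for holomorphic VOAs. They do not extend, even as bare sheaves, for $L_k(\mathfrak{sl}_2)$ with $k\geq2$ or for the nontrivial Virasoro minimal models. The bound on $g$ is sharp, since $J$ is an open embedding for $g=2$.

By results of Damiolini--Woike \cite{DW} and Chang--Ng--Wang \cite{CNW}, the latter refining M\"uller--Woike \cite{MW}, condition (iii) holds if and only if the Torelli group has trivial projective monodromy. The equivalence of (ii) and (iii) follows quickly from this. The main new point is that (i) implies (iii), although $\mathscr{E}$ is not assumed to be locally free or to have a connection. We deduce it from a statement on all vector bundles with a twisted $\mathscr{D}$-module structure on $\Mg$ (Theorem \ref{thm:descent}). That statement also applies to $C_2$-cofinite VOAs that are not rational, whose coinvariants are coherent \cite{DGK}. For those it reduces the question to the monodromy of the Torelli group, which we do not compute.

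\smallskip

Theorem \ref{thm:class} does not describe the extension in terms of $V$. In the Heisenberg case, the fibers are quotients of $V$ attached to the points of the Arbarello--De Concini space $\Ahat$ of \textit{extended PPAVs}, and the connection comes from the metaplectic algebra $\mpH$. We give a construction of this kind for lattice VOAs. For $a\in\Ahat$ we define a quotient $\widehat{\VV}(a,V)$ of $V$ by means of a \textit{group} of outgoing states, see \eqref{eq:defV}.

\begin{thm}\label{thm:lattice}
Let $V$ be the VOA of a positive-definite even lattice $\Gamma$ of rank $d\geq 1$, with dual lattice $\Gamma^*$.
\begin{enumerate}[(i)]
\item The spaces $\widehat{\VV}(a,V)$ form a quotient bundle $\widehat{\VV}(V)$ of $V\otimes\OO_{\Ahat}$ of rank $|\Gamma^*/\Gamma|^g$. It descends to a bundle $\VV(V)$ on $\Ag$ with $J^*\VV(V)=\VV_{\Mg}(V)$.
\item The action of $\mpH$ passes to $\widehat{\VV}(V)$. It induces an action of $\frac d2\mathscr{F}_\Lambda$ on $\VV(V)$ which pulls back to the standard one.
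\item $\widehat{\VV}(V)$ is the only $\mpH$-equivariant quotient bundle of finite rank of $V\otimes\OO_{\Ahat}$ which has the standard fiber at some extended Jacobian.
\end{enumerate}
\end{thm}

The dual fibers are spaces of theta functions. On curves this description is classical, and the use of a group in place of a Lie algebra is due to Segal; see \cite{Seg} and \cite[\S4.9]{BD}. Fiore--Kriz \cite{FK} considered Segal's lattice theories on their open abelian varieties. Theorem \ref{thm:lattice} carries this idea over to coinvariants of $V$ on $\Ahat$.

\smallskip

The question raised in \cite{Tar2} is more specific: does the \textit{Lie algebra} of outgoing states of a lattice VOA extend to PPAVs? On a curve, this is a subalgebra of the Lie algebra $\LL(V)=\bigoplus_{\alpha\in\Gamma}\LL^\alpha$ of modes of vertex operators, graded by charge. By Theorem \ref{thm:lattice}(iii), an extension whose coinvariants form an equivariant bundle has coinvariants $\widehat{\VV}(a,V)$ at $a$. So it is contained in
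\[
\LL^{\mathrm{out}}(a):=\{X\in\LL(V)\,:\,X(V)\mbox{ maps to zero in }\widehat{\VV}(a,V)\}.
\]
The next result shows that no such extension exists, at any point off the extended Torelli locus. We write $a=(F,L)$ as in \S\ref{sec:ext}, and $(F_C,L_C)$ for the extended Jacobian of a coordinatized curve $(C,P,t)$. For $0\neq\alpha\in\Gamma$, let $m(\alpha)$ be the largest integer $m$ with $\alpha\in m\Gamma$.

\begin{thm}\label{thm:schottky}
Let $V$ be as in Theorem \ref{thm:lattice}, and let $a=(F,L)$ be an extended PPAV.
\begin{enumerate}[(i)]
\item The quotient $\widehat{\VV}(a,V)$ equals $V/\mathfrak{g}V$ for some Lie subalgebra $\mathfrak{g}\subset\LL(V)$ if and only if $a$ is an extended Jacobian.
\item For $\alpha\neq0$, one has $\LL^{\mathrm{out}}(a)\cap\LL^\alpha\neq0$ if and only if $F=F_C$ and $m(\alpha)L_C\subset L$ for some coordinatized curve.
\item If the condition in (ii) fails for all $\alpha\neq 0$, then $V/\LL^{\mathrm{out}}(a)V$ is the infinite-dimensional space of Heisenberg coinvariants at $a$.
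\end{enumerate}
\end{thm}

In particular, a single outgoing mode of primitive charge forces $a$ to be an extended Jacobian. This is a characterization of Jacobians in the spirit of Mulase \cite{Mul} and Shiota \cite{Shi}. We do not use their theorems, but we recover the curve from a ring of Laurent series as in \cite{Mum,Mul}.

\smallskip

Here is the plan. We collect background in \S\ref{sec:back} and prove Theorem \ref{thm:class} in \S\ref{sec:descent}. In \S\ref{sec:spaces} we define the lattice coinvariants and compare them with those on curves. Theorem \ref{thm:lattice} is proved in \S\ref{sec:sheaves} and Theorem \ref{thm:schottky} in \S\ref{sec:lie}. We assume $g\geq2$ and work with complex analytic stacks. An algebraic extension would give an analytic one, so the non-existence statements hold in both settings.

\section{Background}\label{sec:back}

In this section we fix notation and state the results that we use.

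\subsection{Extended PPAVs}\label{sec:ext}
Let $H'=\CC((t))/\CC$, identified with the Laurent series without constant term, and let $H'_+=t\CC[[t]]$. The form $\langle f,k\rangle=-\Res f\,dk$ is symplectic on $H'$.

Consider a Lagrangian complement $Z$ of $H'_+$ in $H'$, linearly independent elements $h_1,\dots,h_g\in H'_+$, and a point $\Omega$ of the Siegel space $\mathcal{H}_g$. Choose $A_j\in Z$ with $\langle h_j,A_k\rangle=\delta_{jk}$, and put
\[
F=\{u\in Z:\langle h_j,u\rangle=0\mbox{ for all }j\},\qquad B_j=\sum_k\Omega_{jk}A_k+2\pi i\,h_j .
\]
Then $F^\perp=Z\oplus F^\perp_+$, where $F^\perp_+=F^\perp\cap H'_+$ is the span of the $h_j$, and $F^{\perp\perp}=F$. Let $L\subset F^\perp/F$ be the lattice generated by the $A_j$ and $B_j$, and let $K\subset F^\perp$ be its preimage. The form $\frac1{2\pi i}\langle\,,\rangle$ is unimodular on $L$. The subspace $F^\perp_+\subset L_\CC=F^\perp/F$ makes $L$ a principally polarized Hodge structure, and so defines a PPAV.

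We call $a=(F,L)$ an \textit{extended PPAV} and $(Z,h,\Omega)$ a \textit{marking} of $a$. Markings correspond to symplectic bases of $L$, and they give local coordinates on the connected complex manifold $\Ahat$ of \cite{ADC}. In \cite{ADC,Tar2} a Lagrangian is listed along with $F$ and $L$. Our constructions depend only on $(F,L)$.

\subsection{Extended Jacobians}\label{sec:jac}
Let $C$ be a smooth projective curve with a point $P$ and a formal coordinate $t$ at $P$. We always write $U=C\setminus P$. By the \textit{strong residue theorem}, for a line bundle $\mathscr{L}$ on $C$, the spaces $H^0(U,\mathscr{L})$ and $H^0(U,\mathscr{L}^{-1}\otimes\omega_C)$ are each other's annihilators under the residue pairing at $P$.

The \textit{extended Jacobian} $a_C=(F_C,L_C)$ has $F_C=\OO(U)/\CC$. Thus $F_C^\perp$ consists of the $k$ with $dk\in H^0(U,\omega_C)$, and $L_C$ consists of the classes with periods in $2\pi i\ZZ$. A symplectic basis $a_j,b_j$ of $H_1(C,\ZZ)$ gives a marking: the $dh_j$ are the normalized holomorphic forms, $\Omega$ is the period matrix, and $Z\subset F_C^\perp$ is defined by the vanishing of the $a$-periods. The bilinear relations give
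\begin{equation}\label{eq:recip}
\oint_{b_j}du=-2\pi i\,\langle h_j,u\rangle\qquad\mbox{for }u\in Z.
\end{equation}

\subsection{Coinvariants on curves}\label{sec:curves}
Let $V$ be a VOA with translation operator $T$. For $s=\sum v_i\otimes f_i\in V\otimes\CC((t))$, put
\[
X_s=\sum\Res Y(v_i,t)f_i(t)\,dt .
\]
These operators form the Lie algebra $\LL(V)$, and $X_{\partial s}=0$ for $\partial=T+\partial_t$. Let $\mathscr{V}$ be the vertex algebra bundle on $C$. The Lie algebra of outgoing states at $(C,P,t)$ consists of the $X_s$ with $s\,dt\in H^0(U,\mathscr{V}\otimes\omega_C)$. The functionals $\phi$ on its space of coinvariants are the \textit{conformal blocks}.

We need the following from \cite[Ch.~9 and \S10.3]{FBZ}. A functional $\phi$ is a conformal block if and only if, for each $v\in V$, the section $w\mapsto\phi(Y(w,t)v)$ of $\mathscr{V}^*$ on the punctured disk extends to $U$. In a local coordinate $x$ centered at $Q\in U$, the extension has the form $w\mapsto\phi_Q(e^{xT}w,v)$, where $\phi_Q$ is a conformal block for the two points $Q$ and $P$.

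Let $\Mod_g$ be the mapping class group and $\mathcal{I}_g$ the Torelli group. For strongly rational $V$, the sheaf $\VV_{\Mg}(V)$ is a vector bundle \cite{DGT2}.

\begin{theorem}[\cite{DW,CNW}]\label{thm:known}
For $V$ strongly rational and $g\geq3$, the projective monodromy of $\VV_{\Mg}(V)$ is trivial on $\mathcal{I}_g$ if and only if every simple $V$-module is invertible.
\end{theorem}

Indeed, \cite{DW} identifies the modular functor of coinvariants with the Reshetikhin--Turaev functor of a modular fusion category, whose objects and fusion rules are those of $V$-modules. By \cite[Thm 3.3]{CNW}, the representation of such a functor in any given genus $g\geq3$ is trivial on $\mathcal{I}_g$ if and only if all simple objects are invertible.

\subsection{Lattice and Heisenberg vertex algebras}\label{sec:lat}
Let $\Gamma\neq0$ be a positive-definite even lattice. Put $\hh=\Gamma\otimes\CC$ and $H'_\Gamma=\hh\otimes H'$, with the form $\langle\beta\otimes f,\beta'\otimes k\rangle=(\beta,\beta')\langle f,k\rangle$. We write $\beta_n=\beta\otimes t^n$. The lattice VOA is $V_\Gamma=\bigoplus_{\alpha\in\Gamma}V^\alpha$, where $V^\alpha$ is the Fock module generated by a primary vector $e^\alpha$ of weight $(\alpha,\alpha)/2$. Elements of $H'_\Gamma$ act with $[x,x']=\langle x,x'\rangle$, and $\beta_0$ acts on $V^\alpha$ by $(\beta,\alpha)$. One has
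\[
Y(e^\alpha,t)=e_\alpha\,t^{\alpha_0}\exp\Big(\sum_{n>0}\frac{\alpha_{-n}}nt^n\Big)\exp\Big(-\sum_{n>0}\frac{\alpha_n}nt^{-n}\Big),
\]
where $e_\alpha$ commutes with $H'_\Gamma$ and sends $e^\beta$ to $\pm e^{\alpha+\beta}$. The simple modules and their fusion rules are given by the group $\Gamma^*/\Gamma$ \cite{Don,DL}. By factorization \cite{DGT2}, the bundle $\VV_{\Mg}(V_\Gamma)$ therefore has rank $|\Gamma^*/\Gamma|^g$.

The subalgebra $V^0=\pi_\Gamma$ is the Heisenberg VOA, and it has the same conformal vector as $V_\Gamma$. The metaplectic algebra $\mpH$ acts on each $V^\alpha$ by quadratic expressions in $H'_\Gamma$, with $[S,x]=S(x)$ for $x\in H'_\Gamma$. It also acts transitively on $\Ahat$, the tangent vector defined by $S$ at $a$ being $(1-\epsilon S)a$ with $\epsilon^2=0$. The group $\Spp$ of \cite{Tar1,Tar2} consists of symplectic automorphisms $\rho$ of $H'$ preserving $H'_+$, and it contains the changes of coordinate. It acts on $\pi_\Gamma$ by $\rho(u^n\vac)=(\rho u)^n\vac$.

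\begin{theorem}[{\cite[Thm 1 and \S7]{Tar2}}]\label{thm:heis}
The spaces $\pi_\Gamma/(\hh\otimes F)\pi_\Gamma$ form a sheaf on $\Ahat$, which descends along the action of $\Spp$ to a sheaf $\VV(\pi_\Gamma)$ on $\Ag$. The diagonal action of $\mpH$ induces an action of $\frac d2\mathscr{F}_\Lambda$ on it, and $J^*\VV(\pi_\Gamma)$ is $\VV_{\Mg}(\pi_\Gamma)$ with its standard action.
\end{theorem}

\section{Descent along the Torelli map}\label{sec:descent}

Our aim here is the following result, from which we deduce Theorem \ref{thm:class}.

\begin{theorem}\label{thm:descent}
Let $g\geq3$ and $\kappa\in\CC$. Let $\mathscr{W}$ be a vector bundle on $\Mg$ with an action of $\kappa\mathscr{F}_\Lambda$. The following are equivalent:
\begin{enumerate}[(a)]
\item The $\OO$-module $\mathscr{W}$ is the pull-back of an $\OO$-module on $\Ag$.
\item The projective monodromy of $\mathscr{W}$ is trivial on $\mathcal{I}_g$.
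\item $\mathscr{W}$, with its action, is the pull-back of a vector bundle on $\Ag$ with an action of $\kappa\mathscr{F}_\Lambda$, unique up to isomorphism.
\end{enumerate}
\end{theorem}

To prove that (a) implies (b), we restrict $\mathscr{W}$ to curves close to the union of a hyperelliptic curve and an elliptic tail. There (a) makes the bundle trivial, and there are too few one-forms for a trivial bundle to have monodromy. One-forms near the divisor of elliptic tails were studied, for a different purpose, in \cite{FPT,FNPT}.

\subsection{A family of curves over a cone}\label{sec:cone}
Let $D\subset\CC^{2g}$ be a small ball consisting of points $b$ with distinct entries. Put $f_b=\prod_{l=1}^{2g}(x_1-b_lx_0)$ and
\[
\Sigma=\{(b,x_0,x_1,y)\in D\times\CC^3\,:\,y^2=f_b(x_0,x_1),\ 0<|x|<\varepsilon\}.
\]
Give $b,x_0,x_1,y$ the weights $0,1,1,g$. Then $\Sigma$ is a punctured disk bundle over the family of hyperelliptic curves $C_b=\{y^2=f_b\}$ of genus $g-1$. Let $\overline\Sigma$ be the full disk bundle. The involution $j\colon y\mapsto-y$ of $\Sigma$ covers the hyperelliptic involution $\iota$.

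\begin{lemma}\label{lem:family}
For small $\varepsilon$ there is a holomorphic family of smooth curves of genus $g$ over $\Sigma$ with the following properties. The fiber at a point over $p\in C_b$ is the connected sum of $C_b$ and a torus at $p$. The monodromy on homology is trivial. The involution $j$ lifts to an involution of the family, which acts by $-1$ on the homology of each fiber over $\{y=0\}$.
\end{lemma}

\begin{proof}
Choose projective structures on the $C_b$ that depend holomorphically on $b$. After averaging, we may assume that they are $\iota$-invariant. Let $E=\CC/(\ZZ+i\ZZ)$, with flat coordinate $w$.

Let $v$ be a small nonzero tangent vector at $p\in C_b$. Take a projective chart $z$ centered at $p$, write $v=q\,\partial_z$, and put $w=q/z$. Remove the disk $|w|\geq\frac13$ from $C_b$ and the disk $|w|\leq\frac14$ from $E$. Glue what remains along $\frac14<|w|<\frac13$. Another projective chart replaces $w$ by $w+cq$ for a constant $c$, which is bounded if we use translates of the charts of a finite atlas. The two resulting curves are then identified by the identity of $C_b$ and a translation of $E$. These identifications satisfy the cocycle condition, because they are the identity away from $p$.

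We obtain a holomorphic family over the small nonzero tangent vectors, with constant homology $H_1(C_b)\oplus H_1(E)$. The maps $\iota$ on $C_b$ and $-1$ on $E$ define an involution of the family covering $v\mapsto-\iota_*v$.

The relative form $(x_0dx_1-x_1dx_0)/y$ assigns to a point of $\Sigma$ over $p$ a nonzero cotangent vector at $p$. Let $v$ be the dual tangent vector. It has weight $g-2>0$, so it is small when $\varepsilon$ is small. The form is odd under $j$, so $j$ sends $v$ to $-\iota_*v$. The pull-back of the family along $v$ has the required properties.
\end{proof}

\subsection{One-forms on the cone}

\begin{lemma}\label{lem:forms}
Every holomorphic one-form on $\Sigma$ extends to $\overline\Sigma$, and the extension pulls back to zero on each curve $C_b$ in the zero section.
\end{lemma}

\begin{proof}
Expand the form in a Laurent series $\sum\xi_k$, where $\xi_k$ has weight $k$. In a local fiber coordinate $q$ on $\overline\Sigma$, one has $\xi_k=q^k(\xi'+\xi''dq/q)$, where the form $\xi'$ and the function $\xi''$ come from the zero section. So the terms with $k\geq1$ have both properties. It remains to show that $\xi_k$ is pulled back from $D$ when $k\leq0$.

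A $j$-invariant holomorphic one-form on $\Sigma$ descends to $D\times\{0<|x|<\varepsilon\}$, and extends across $x=0$ by Hartogs' theorem. Hence the even part of $\xi_k$ is pulled back from $D$. For the same reason, the odd part is $\eta/y$ with
\[
\eta=P_0\,dx_0+P_1\,dx_1+\sum_lR_l\,db_l ,
\]
where $P_0,P_1,R_l$ are binary forms of degree at most $g$ depending on $b$.

As $\eta/y$ is holomorphic, $\eta$ pulls back to zero on each branch divisor $x_1=b_lx_0$. On this divisor $dx_1=b_l\,dx_0+x_0\,db_l$, and so there
\[
R_{l'}=0\quad(l'\neq l),\qquad R_l+x_0P_1=0,\qquad P_0+b_lP_1=0 .
\]
Each $R_l$ thus has $2g-1>g$ zeros on $\mathbb{P}^1$, and vanishes. Then $P_1$ has $2g$ zeros and vanishes, and then so does $P_0$.
\end{proof}

\subsection{The descent criterion}
We use two results of Johnson \cite{Joh} for $g\geq3$. First, $\mathcal{I}_g$ is the normal closure in $\Mod_g$ of the product of Dehn twists $T_\delta T_{\delta'}^{-1}$, where $\delta,\delta'$ are disjoint nonseparating curves that together bound a subsurface of genus one. Second, $[\Mod_g,\mathcal{I}_g]=\mathcal{I}_g$.

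\begin{proof}[Proof of Theorem \ref{thm:descent}]
Clearly (c) implies (a).

Assume (a). The automorphism $-1$ of PPAVs acts on every $\OO$-module on $\Ag$. It therefore induces an $\OO$-linear involution $\sigma$ of $\mathscr{W}$. An automorphism of a curve that acts by $-1$ on homology acts by $\sigma$ on the fiber of $\mathscr{W}$.

Let $\mathscr{W}_\Sigma$ be the pull-back of $\mathscr{W}$ by the family of Lemma \ref{lem:family}. The period map of this family lifts to $\mathcal{H}_g$, where $\Lambda$ is trivial. So $\mathscr{W}_\Sigma$ has a flat connection. Compose the lift of $j$ to $\mathscr{W}_\Sigma$ with $\sigma$, with which it commutes. This gives an involution $j'$ covering $j$ that is the identity on the fibers over $\{y=0\}$. Let $\nu\colon\Sigma\to D\times\{0<|x|<\varepsilon\}$ be the quotient by $j$. Averaging local frames under $j'$ shows that
\[
\mathscr{W}_\Sigma\cong\nu^*\big((\nu_*\mathscr{W}_\Sigma)^{j'}\big).
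\]

Being flat, $\mathscr{W}_\Sigma$ extends to a vector bundle on $\overline\Sigma$ \cite{Del}. Push this bundle forward along the proper map $\overline\Sigma\to D\times\{|x|<\varepsilon\}$, and take the double dual. The result is a reflexive coherent extension of $\nu_*\mathscr{W}_\Sigma$. Since $\{x=0\}$ has codimension two, $j'$ extends to it. The invariant part is a direct summand, so it is reflexive as well.

A reflexive sheaf on a manifold is locally free outside codimension three \cite[Ch.~II, \S1.1]{OSS}. The invariant part is thus free near a general point of $D\times\{0\}$. After shrinking $D$ and $\varepsilon$, the holomorphic bundle $\mathscr{W}_\Sigma$ is trivial.

Its connection is now given by a matrix of holomorphic one-forms. By Lemma \ref{lem:forms}, it extends to a flat connection on $\overline\Sigma$ that is trivial along $C_b$. As $\overline\Sigma$ deformation retracts onto $C_b$, the monodromy of $\mathscr{W}_\Sigma$ is trivial.

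Take a simple closed curve $\gamma$ through $p\in C_b$, and an annulus containing $p$ that $\gamma$ crosses exactly once. Let $\delta$ be the boundary curve through which $\gamma$ enters the annulus, and let $\delta'$ be the other one. Lift $\gamma$ to a loop in $\Sigma$. Its mapping class $\varphi\in\Mod_g$ drags the torus once along $\gamma$. This does not move $\delta$ until the last stretch, where $\delta$ is pushed to the far side of $p$. So $\varphi(\delta)=\delta'$, and $T_{\delta'}=\varphi T_\delta\varphi^{-1}$. Since $\varphi$ has trivial projective monodromy, so does $T_\delta T_{\delta'}^{-1}$. In the connected sum, $\delta$ and $\delta'$ bound a subsurface of genus one. Johnson's first result gives (b).

Finally, assume (b). Let $\widetilde{\mathrm{Sp}}$ be the central extension of $\mathrm{Sp}(2g,\ZZ)$ by $\ZZ$ obtained by choosing logarithms of the automorphy factor of $\Lambda$ on $\mathcal{H}_g$. Let $\widetilde{\Mod}$ be its pull-back to $\Mod_g$. Taking flat sections on $\mathcal{H}_g$ identifies vector bundles on $\Ag$ with an action of $\kappa\mathscr{F}_\Lambda$ with representations of $\widetilde{\mathrm{Sp}}$ in which a fixed generator of $\ZZ$ acts by $e^{2\pi i\kappa}$. Using Teichm\"uller space, the same holds for $\Mg$ and $\widetilde{\Mod}$. The functor $J^*$ is restriction along the surjection $\widetilde{\Mod}\to\widetilde{\mathrm{Sp}}$, whose kernel is $\mathcal{I}_g$.

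By (b), this kernel acts by a character, which is invariant under conjugation. Johnson's second result shows that the character is trivial. So the representation factors uniquely through $\widetilde{\mathrm{Sp}}$, which is (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Apply Theorem \ref{thm:descent} to $\VV_{\Mg}(V)$ with $\kappa=c/2$, and combine it with Theorem \ref{thm:known}.
\end{proof}

\section{Spaces of lattice coinvariants at extended PPAVs}\label{sec:spaces}

From now on $V=V_\Gamma$. We define the spaces $\widehat{\VV}(a,V)$, express their duals by theta functions, and treat the case of Jacobians. Functionals on $V^0$ are extended by zero to the other summands of $V$.

\subsection{The group of outgoing states}\label{sec:group}
For a functional $\phi$ on $V^0$, consider the formal series
\[
\tau_\phi(u)=\phi(e^u\vac)=\sum_{n\geq0}\frac{\phi(u^n\vac)}{n!},\qquad u\in H'_\Gamma .
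\]
It determines $\phi$. We call $\phi$ \textit{entire} if $\tau_\phi$ is an entire function on every finite-dimensional subspace. Let $\phi$ be entire and $x\in H'_\Gamma$. The identity
\begin{equation}\label{eq:weyl}
e^xe^u=e^{\frac12\langle x,u\rangle}e^{x+u}
\end{equation}
shows that the series $(\phi e^x)(v):=\sum_n\phi(x^nv)/n!$ converges, and that $\phi e^x$ is entire with $\tau_{\phi e^x}(u)=e^{\frac12\langle x,u\rangle}\tau_\phi(u+x)$. The resulting operators $e^x$ act on the right and satisfy \eqref{eq:weyl}.

The \textit{group of outgoing states} at $a=(F,L)$ is the group generated by the $e^{\alpha\otimes k}$ with $\alpha\in\Gamma$ and $k\in K$. Let $\BB(a,\Gamma)$ be the space of entire functionals that it fixes. We define
\begin{equation}\label{eq:defV}
\widehat{\VV}(a,V):=V\big/\{v\in V\,:\,\phi(v)=0\mbox{ for all }\phi\in\BB(a,\Gamma)\}.
\end{equation}

\subsection{Theta functions}\label{sec:theta}
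Fix a marking of $a$. Then $V^0=\Sym(\hh\otimes Z)\vac$ by the Poincar\'e--Birkhoff--Witt theorem. Define $z\colon\hh\otimes Z\to\hh^g$ by $z_j(\beta\otimes k)=\langle h_j,k\rangle\beta$. Its kernel is $\hh\otimes F$. So the functionals $\phi$ on $V^0/(\hh\otimes F)V^0$ correspond to the formal power series $\theta$ on $\hh^g$, by
\[
\tau_\phi(u)=\theta(z(u))\qquad\mbox{for }u\in\hh\otimes Z.
\]
For $u,w\in\hh\otimes Z$ and $y\in\hh\otimes H'_+$, one has
\begin{equation}\label{eq:shift}
e^{w+y}e^u\vac=e^{\frac12\langle y,w\rangle+\langle y,u\rangle}\,e^{u+w}\vac .
\end{equation}
In particular, $\phi$ is entire if and only if $\theta$ is, and we identify the two. Composition with $\beta\otimes A_j$ acts on $\theta$ as the derivative $\partial_{\beta,j}$ in the direction $\beta$ in the variable $z_j$. Composition with $\beta\otimes h_j$ is multiplication by $(\beta,z_j)$. The nonzero multiples of the $\theta e^x$ with $x\in\hh\otimes F^\perp$ are the functions $c\,e^{\ell(z)}\theta(z+z^0)$ with $c\neq0$ and $\ell$ linear. We call them the \textit{translates} of $\theta$.

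\begin{lemma}\label{lem:theta}
The space $\BB(a,\Gamma)$ has the basis
\[
\theta_\mu(z)=\sum_{\lambda\in\mu+\Gamma^g}\exp\Big(\pi i\sum_{j,k}\Omega_{jk}(\lambda_j,\lambda_k)+2\pi i\sum_j(\lambda_j,z_j)\Big),\qquad\mu\in(\Gamma^*/\Gamma)^g .
\]
\end{lemma}

\begin{proof}
Since $(\alpha,\alpha)$ is even, $k\mapsto e^{\alpha\otimes k}$ is a homomorphism on $K$. So it suffices to impose invariance for $k\in F$ and $k=A_j,B_j$. The first condition says that $\phi$ comes from a function $\theta$. Let $e_j$ be the standard basis of $\CC^g$. By \eqref{eq:shift}, the others say that
\begin{equation}\label{eq:quasi}
\theta(z+\alpha e_j)=\theta(z),\qquad
\theta(z+\alpha\,\Omega e_j)=e^{-\pi i(\alpha,\alpha)\Omega_{jj}-2\pi i(\alpha,z_j)}\,\theta(z)
\end{equation}
for $\alpha\in\Gamma$. The first equation gives a Fourier expansion of $\theta$ in the exponentials of the statement, with coefficients indexed by $(\Gamma^*)^g$. The second says that the coefficients are constant on cosets of $\Gamma^g$. The series $\theta_\mu$ converge because $\Gamma$ and $\operatorname{Im}\Omega$ are positive definite.
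\end{proof}

Thus $\widehat{\VV}(a,V)$ is the dual of $\BB(a,\Gamma)$, and it is a quotient of the Heisenberg coinvariants.

\subsection{Vertex operators}
The space $Z$ has a basis $\zeta_n=t^{-n}-n\sum_{m\geq1}q_{nm}t^m$ for $n\geq1$, and $q_{nm}=q_{mn}$ since $Z$ is isotropic. Put
\[
q(s,t)=\sum q_{nm}s^nt^m,\qquad E(t)=t\,e^{-q(t,t)/2},\qquad h(t)=(h_1(t),\dots,h_g(t)).
\]
On curves, the next formula is familiar from the operator formalism \cite{AGMV,KNTY}.

\begin{lemma}\label{lem:vertex}
Let $\phi$ correspond to a formal series $\theta$. As formal series in $u\in\hh\otimes Z$,
\begin{equation}\label{eq:vertex}
\phi\big(Y(e^\alpha,t)\,e^ue^{-\alpha}\big)=\pm\,E(t)^{-(\alpha,\alpha)}\,e^{-(\alpha,u(t))}\,\theta\big(z(u)+\alpha h(t)\big).
\end{equation}
\end{lemma}

\begin{proof}
We compute with $Y(e^\alpha,s)$. Write $u=u_-+u_+$ for the decomposition into polar and regular parts. The factor $s^{\alpha_0}$ contributes $s^{-(\alpha,\alpha)}$, and the annihilation operators contribute $e^{-(\alpha,u_-(s))}$. The creation operators give $e^{w+y}$ with
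\[
w=\alpha\otimes\sum_n\frac{s^n}n\,\zeta_n,\qquad y=\alpha\otimes q(s,t).
\]
From $\langle t^m,\zeta_n\rangle=m\,\delta_{mn}$ we get
\[
z(w)=\alpha h(s),\qquad\langle y,w\rangle=(\alpha,\alpha)\,q(s,s),\qquad\langle y,u\rangle=-(\alpha,u_+(s)).
\]
Now apply \eqref{eq:shift}.
\end{proof}

\subsection{The Jacobian case}
We first reduce the definition of a conformal block to generators, following the method of \cite[\S9.3]{FBZ}.

\begin{lemma}\label{lem:gen}
Consider a VOA generated by a set of primary vectors, and a functional $\phi$ on it. Suppose that $\phi(Y(w,t)v)\,dt^\Delta\in H^0(U,\omega_C^\Delta)$ for every vector $v$ and every generator $w$, where $\Delta$ is the weight of $w$. Then $\phi$ is a conformal block.
\end{lemma}

\begin{proof}
Fix $Q\in U$. Both hypothesis and conclusion are invariant under changes of coordinate. So we may assume that $t$ is a rational function that is finite and unramified at $Q$. Choose $f\in\OO(U)$ unramified at $Q$. For generators $w_1,\dots,w_r$ and $N\gg0$, locality shows that
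\[
\prod_{i<j}\big(f(t_i)-f(t_j)\big)^N\,\phi\big(Y(w_1,t_1)\cdots Y(w_r,t_r)v\big)
\]
does not depend on the order of the operators, and lies in $\CC[[t_1,\dots,t_r]][(t_1\cdots t_r)^{-1}]$. Placing the $i$-th operator first, we see that as a series in $t_i$ it lies in a finite-dimensional space $H^0(C,\omega_C^{\Delta_i}(kP))$. Hence it lies in the tensor product of these spaces.

The correlation function is therefore rational on $C^r$, and near $(Q,\dots,Q)$ its poles lie on the diagonals. Let $w$ be obtained by applying modes of $w_1,\dots,w_r$ to $\vac$. By associativity, $\phi(Y(w,t)v)$ is a coefficient of the iterated expansion of the correlation function at $t_i=t+s_i$. So it is rational and regular at $Q$. Such vectors $w$ span the VOA, and $t$ trivializes $\mathscr{V}$ near $Q$. Since $Q$ is arbitrary, the criterion of \S\ref{sec:curves} applies.
\end{proof}

\begin{theorem}\label{thm:jac}
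The space $\BB(a_C,\Gamma)$ is the space of conformal blocks of $V$ at $(C,P,t)$. For every nonzero $\phi$ in it, $\phi_Q(e^\alpha,\cdot)\neq0$ for all $Q\in U$ and $\alpha\in\Gamma$.
\end{theorem}

\begin{proof}
Use the marking of \S\ref{sec:jac}. Let $E(s,t)$ be the prime form \cite[Ch.~II]{Fay}, expanded at $(P,P)$. The series $\Phi(s,t)=\log\big(E(s,t)/(t-s)\big)$ is symmetric and vanishes on the diagonal. For $n\geq1$, the coefficient of $s^n$ in $\log E(s,t)$ is an abelian integral on $U$ with no $a$-periods and with polar part $-t^{-n}/n$. Up to a constant it is thus $-\zeta_n/n$. Hence
\[
q(s,t)=\Phi(s,t)-\Phi(s,0)-\Phi(0,t)\qquad\mbox{and}\qquad E(t)=E(0,t).
\]
So $E(t)\,dt^{-1/2}$ continues to a multivalued section of $\omega_C^{-1/2}$ without zeros or poles on $U$. Up to sign, it is unchanged along $a_j$ and is multiplied by $e^{-\pi i\Omega_{jj}-2\pi ih_j}$ along $b_j$.

Let $\phi\in\BB(a_C,\Gamma)$, and put $n=(\alpha,\alpha)$, an even integer. The right side of \eqref{eq:vertex} is unchanged along $a_j$. By \eqref{eq:recip} and \eqref{eq:quasi}, along $b_j$ its three factors are multiplied by
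\[
e^{\pi in\Omega_{jj}+2\pi inh_j},\qquad e^{2\pi i(\alpha,z_j(u))},\qquad e^{-\pi in\Omega_{jj}-2\pi i(\alpha,z_j(u))-2\pi inh_j},
\]
whose product is $1$. So its Taylor coefficients in $u$ lie in $H^0(U,\omega_C^{n/2})$. The Taylor coefficients of $e^ue^{-\alpha}$ span $V^{-\alpha}$, and the other summands of $V$ contribute zero. This verifies the hypothesis of Lemma \ref{lem:gen} for the generators $e^\alpha$. For the generators $\beta_{-1}\vac$ it follows from the strong residue theorem, since $\phi$ is killed by $\hh\otimes\OO(U)$.

Thus $\BB(a_C,\Gamma)$ consists of conformal blocks. Both spaces have dimension $|\Gamma^*/\Gamma|^g$, so they are equal. Finally, if $\theta\neq0$, the value of \eqref{eq:vertex} at $Q$ is a nonzero function of $u$.
\end{proof}

\section{Sheaves of lattice coinvariants on $\Ahat$ and $\Ag$}\label{sec:sheaves}

We now let $a$ vary, and end with the proof of Theorem \ref{thm:lattice}.

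\subsection{The bundle and its descent}\label{sec:bundle}
Let $\phi_\mu$ be the functional corresponding to $\theta_\mu$. For fixed $v$, the value $\phi_\mu(v)$ is a polynomial in finitely many of the $q_{nm}$, the coefficients of the $h_j$, and the derivatives of $\theta_\mu$ at $0$. So it is holomorphic in the marking. The $\phi_\mu$ are linearly independent at each point. Hence the spaces \eqref{eq:defV} form a quotient bundle $\widehat{\VV}(V)$ of $V\otimes\OO_{\Ahat}$.

For $\phi\in\BB(a,\Gamma)$, the restriction of $\tau_\phi$ to $\hh\otimes F^\perp$ factors through $\hh\otimes L_\CC$. By \S\ref{sec:theta}, this identifies $\BB(a,\Gamma)$ with the space of entire functions $\tau$ on $\hh\otimes L_\CC$ such that
\[
\tau(u+y)=e^{\frac12\langle y,u\rangle}\tau(u),\qquad\tau(u+\alpha\otimes\lambda)=e^{-\frac12\langle\alpha\otimes\lambda,u\rangle}\tau(u)
\]
for $y\in\hh\otimes F^\perp_+$, $\alpha\in\Gamma$, and $\lambda\in L$. These conditions involve only the polarized Hodge structure on $L$. They define a vector bundle on $\Ag$, with frame $\{\theta_\mu\}$ on $\mathcal{H}_g$. Let $\VV(V)$ be its dual. Its pull-back to $\Ahat$ is $\widehat{\VV}(V)$.

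For $\rho\in\Spp$ one has $\tau_{\phi\circ\rho}=\tau_\phi\circ\rho$. So $\rho$ identifies $\BB(\rho a,\Gamma)$ with $\BB(a,\Gamma)$ through the isomorphism of Hodge structures that it induces. The descent above therefore agrees with the one in Theorem \ref{thm:heis}, and $\VV(V)$ is a quotient of $\VV(\pi_\Gamma)$.

\subsection{The metaplectic action}

\begin{lemma}\label{lem:mp}
The kernel of $V\otimes\OO_{\Ahat}\to\widehat{\VV}(V)$ is preserved by $\mpH$.
\end{lemma}

\begin{proof}
Let $S\in\mpH$ and $\phi\in\BB(a,\Gamma)$. The functional $\phi\circ S$ is entire, since
\[
Se^u\vac=e^u\big(S+S(u)+\tfrac12\langle S(u),u\rangle\big)\vac .
\]
Put $a_\epsilon=(1-\epsilon S)a$ and $\phi_\epsilon=\phi\circ(1+\epsilon S)$. For $x\in H'_\Gamma$ one has $(1+\epsilon S)(x-\epsilon S(x))=x(1+\epsilon S)$. Hence
\[
\phi_\epsilon\,e^{x-\epsilon S(x)}=(\phi e^x)\circ(1+\epsilon S),
\]
and $\phi_\epsilon$ is fixed by the group of outgoing states at $a_\epsilon$. The Fourier expansion in Lemma \ref{lem:theta} is valid over $\CC[\epsilon]$. So $\phi_\epsilon$ is a $\CC[\epsilon]$-linear combination of the $\phi_\mu$ at $a_\epsilon$.

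For a local section $v$ of the kernel, it follows that $\phi_\epsilon(v(a_\epsilon))=0$. The coefficient of $\epsilon$ here is the value of $\phi$ on the image of $v$ under the diagonal action of $S$. So that image is again in the kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
The bundles were constructed in \S\ref{sec:bundle}. By Lemma \ref{lem:mp}, the action of $\frac d2\mathscr{F}_\Lambda$ on $\VV(\pi_\Gamma)$ passes to the quotient $\VV(V)$. The conformal embedding $\pi_\Gamma\subset V$ induces a map of twisted $\mathscr{D}$-modules $\VV_{\Mg}(\pi_\Gamma)\to\VV_{\Mg}(V)$. It is surjective because the zero modes $\beta_0$ are outgoing. By Theorem \ref{thm:heis}, both $J^*\VV(V)$ and $\VV_{\Mg}(V)$ are thus locally free quotients of the twisted $\mathscr{D}$-module $\VV_{\Mg}(\pi_\Gamma)$. They have the same fibers by Theorem \ref{thm:jac}, so they coincide. This proves (i) and (ii).

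For (iii), consider two equivariant quotient bundles that agree at a point $a$. Let $v$ be a local section of the kernel of one of them, and let $\overline v$ be its image in the other. Then $S_1\cdots S_k\overline v$ vanishes at $a$ for all $k\geq0$ and all $S_i\in\mpH$. By transitivity, the Taylor series of $\overline v$ at $a$ is zero.

Each point of $\Ahat$ has a connected neighborhood on which both bundles have frames consisting of vectors of $V$. There the kernels are generated by sections defined on the whole neighborhood. By the above, if the quotients agree at one point of it, they agree on all of it. So the locus of agreement is open and closed, and $\Ahat$ is connected.
\end{proof}

\section{The Lie algebra of outgoing states}\label{sec:lie}

This section contains the proof of Theorem \ref{thm:schottky}. Recall that $\LL^\alpha$ consists of the $X_s$ with $s\in V^\alpha\otimes\CC((t))$. We say that $X$ \textit{kills} $\phi$ if $\phi\circ X=0$. Thus $\LL^{\mathrm{out}}(a)$ consists of the modes that kill $\BB(a,\Gamma)$. It is graded by charge, since $\phi\circ X$ is supported on $V^{-\alpha}$ for $X\in\LL^\alpha$. For $\beta\in\hh$ and $f\in\CC((t))$, the commutator formula reads
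\begin{equation}\label{eq:comm}
[\beta\otimes f,X_s]=X_{r_{\beta,f}s},\qquad\mbox{where}\qquad r_{\beta,f}=\sum_{n\geq0}\frac{f^{(n)}}{n!}\,\beta_n .
\end{equation}
The \textit{degree} of $s$ will mean its degree as a polynomial in the creation operators.

\subsection{Modes of charge zero}

\begin{lemma}\label{lem:zero}
Let $\theta\in\BB(a,\Gamma)$ be nonzero.
\begin{enumerate}[(i)]
\item No nonzero differential operator with polynomial coefficients annihilates a translate of $\theta$.
\item If $X\in\LL^0$ kills $\theta$, then $X(V^0)\subset(\hh\otimes F)V^0$.
\item Let $0\neq\alpha\in\Gamma$ and $\lambda\in F^\perp/F$. If $e^{\alpha\otimes\lambda}$ acts on $\BB(a,\Gamma)$ by a scalar, then $m(\alpha)\lambda\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After conjugating, it suffices to treat $\theta$ itself. The operators in question form the Weyl algebra of $\hh\otimes L_\CC$. The annihilator of $\theta$ is stable under conjugation by $e^x$ for $x=\alpha\otimes\lambda$ with $\alpha\in\Gamma$ and $\lambda\in L$. This conjugation is locally unipotent, so the annihilator is also stable under its logarithm, that is, under $\ad x$. These $x$ span $\hh\otimes L_\CC$. A nonzero element of least degree in the annihilator would thus be central, hence a scalar, which is impossible.

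(ii) Let $u$ range over a finite-dimensional subspace of $\hh\otimes Z$. One has $Xe^u\vac=e^up(u)$ with $p(u)=(e^{-\ad u}X)\vac$. In charge zero the operators $r_{\beta,f}$ lower the degree, so $p$ is a polynomial. Let $\overline p(u)$ be its image in $V^0/(\hh\otimes F)V^0=\Sym(\hh^g)$, viewed as a differential operator with constant coefficients. The hypothesis says that the entire function $(\overline p(u)\theta)(z(u))$ vanishes.

Put $u=u_0+\sum z_j\otimes A_j$ with $u_0\in\hh\otimes F$ fixed. Then $\overline p(u)$ is an operator with coefficients polynomial in $z$, so it is zero by (i). Hence all Taylor coefficients of $Xe^u\vac$ lie in $(\hh\otimes F)V^0$.

(iii) Let $\beta\in\Gamma^*$ and $\lambda'\in L$. By \eqref{eq:weyl}, the operator $e^{\beta\otimes\lambda'}$ commutes with the group of outgoing states, so it preserves $\BB(a,\Gamma)$. There it commutes with the scalar $e^{\alpha\otimes\lambda}$. Hence $(\alpha,\beta)\langle\lambda,\lambda'\rangle\in2\pi i\ZZ$. Since $(\alpha,\Gamma^*)=m(\alpha)\ZZ$ and $L$ is unimodular, the claim follows.
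\end{proof}

\subsection{Reduction to the vectors $e^\alpha$}
Fix $0\neq\alpha\in\Gamma$. Let $\mathcal{S}\subset V^\alpha\otimes\CC((t))$ be the kernel of $\alpha_1$. With respect to an orthogonal basis of $\hh$ containing $\alpha$, it consists of the elements that do not involve $\alpha_{-1}$. The operator $\partial$ is the sum of multiplication by $\alpha_{-1}$ and an operator that does not raise the degree. Induction on the degree shows that every element of $\LL^\alpha$ is $X_s$ for some $s\in\mathcal{S}$.

Let $R\subset\CC((t))$ be the unital algebra generated by $F$. Let $\BB$ be any space of functionals on $V^0/(\hh\otimes F)V^0$, and put
\[
W=\{s\in\mathcal{S}:X_s\mbox{ kills }\BB\},\qquad M=\{f\in\CC((t)):e^\alpha\otimes f\in W\}.
\]
By \eqref{eq:comm}, the space $W$ is stable under $r_{\beta,f}$ for $f\in F$. In particular, $M$ is a closed $R$-submodule of $\CC((t))$.

\begin{lemma}\label{lem:reduce}
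There is a family of $\CC((t))$-linear operators on $\mathcal{S}$ that preserve $W$, strictly lower the degree, and have common kernel $e^\alpha\otimes\CC((t))$. In particular, $W\neq0$ implies $M\neq0$. If $F=F_C$ and $t\in\CC(C)$, these operators are defined over $\CC(C)$.
\end{lemma}

\begin{proof}
The operators $r_{\beta,f}$ with $f\in F$ commute. Each element $r$ of the unital algebra that they generate has the form $r=\overline r+\delta(r)+\cdots$. Here $\overline r\in R$, the term $\delta(r)$ lowers the degree by one, and the other terms lower it by at least two. Every element of $R$ is of the form $\overline r$.

If $R\cap t\CC[[t]]\neq0$, choose $r_0$ with $f_0:=\overline r_0$ a nonzero element of this intersection, and let $\Bbbk=\CC[[x]]$. Otherwise choose $r_0$ with $f_0$ nonconstant, and let $\Bbbk=\CC[x]$. In both cases every $\overline r\in R$ satisfies $G(f_0,\overline r)=0$ for some nonzero $G\in\Bbbk[y]$. In the first case, this holds because $\CC((t))$ is finite over $\CC((f_0))$. In the second, the elements of $R$ with a pole of order at most $k$ form a space of dimension at most $k+1$, so any two elements of $R$ are algebraically dependent.

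For $r=r_{\beta,f}$, take such a $G$ of least degree in $y$, and put $N_{\beta,f}=G(r_0,r)$. On elements of bounded conformal weight, $r_0-f_0$ is nilpotent. So in the first case this series converges $t$-adically. The conditions defining $W$ are continuous, hence $N_{\beta,f}$ preserves $W$. It lowers the degree, since $G(f_0,\overline r)=0$. Differentiating this equation in $t$, we find that the part of $N_{\beta,f}$ that lowers the degree by one is
\[
G_x(f_0,\overline r)\,\delta(r_0)+G_y(f_0,\overline r)\,\delta(r)=G_y(f_0,\overline r)\Big(\delta(r)-\frac{(\beta,\alpha)f'}{f_0'}\,\delta(r_0)\Big).
\]
Here $G_y(f_0,\overline r)\neq0$ by minimality.

Let $s\neq0$ be in the common kernel, with part $s_{\mathrm{top}}$ of top degree. Put $s_1=\delta(r_0)s_{\mathrm{top}}/f_0'$. Then
\[
\sum_{n\geq1}\frac{f^{(n)}}{n!}\,\beta_ns_{\mathrm{top}}-(\beta,\alpha)f'\,s_1=0\qquad\mbox{for all }f\in F.
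\]
A nonzero linear differential equation has a finite-dimensional space of solutions, while $F$ is infinite-dimensional. Therefore $\beta_ns_{\mathrm{top}}=0$ for $n\geq2$, and $\beta_1s_{\mathrm{top}}=(\beta,\alpha)s_1$. Taking $\beta=\alpha$ gives $s_1=0$, because $s_{\mathrm{top}}\in\mathcal{S}$. So all annihilation operators vanish on $s_{\mathrm{top}}$, and $s$ has degree zero.

A nonzero element of $W$ of least degree lies in the common kernel, which proves the second assertion. For the last one, note that $F=F_C$ falls under the second case, where $G$ is a polynomial.
\end{proof}

\subsection{Recovering the curve}

\begin{theorem}\label{thm:curve}
If $\alpha\neq0$ and $\LL^{\mathrm{out}}(a)\cap\LL^\alpha\neq0$, then $F=F_C$ and $m(\alpha)L_C\subset L$ for some coordinatized curve $(C,P,t)$.
\end{theorem}

\begin{proof}
Take $\BB=\BB(a,\Gamma)$. Then $M\neq0$ by Lemma \ref{lem:reduce}, and $M\neq\CC((t))$ by \eqref{eq:vertex}.

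\smallskip
\textit{Step 1: the curve.} The ring $R$ has elements of every sufficiently negative order. If it had one of positive order, it would have elements of every order. It would then be dense in $\CC((t))$, which forces $M=\CC((t))$. So $R\cap t\CC[[t]]=0$.

Choose $f_0\in R$ of order $-k<0$. Elements of $R$ of maximal order in each residue class modulo $k$ form a basis of $R$ over $\CC[f_0]$. So the fraction field of $R$ has degree $k$ over $\CC(f_0)$. Let $C$ be its smooth projective model. The order in $t$ defines a point $P\in C$, at which $t$ is a formal coordinate. The function $f_0$ has degree $k$ and a pole of order $k$ at $P$, so it has no other pole. Since $R$ is integral over $\CC[f_0]$, we get $R\subset\OO(U)$.

This inclusion has finite codimension. So $R$ contains a nonzero ideal $H^0(U,\OO(-D))$ of $\OO(U)$, for example the annihilator of $\OO(U)/R$.

Changes of coordinate act on $V$, normalize $\LL^\alpha$ \cite[\S6.5]{FBZ}, and permute the spaces $\BB(a,\Gamma)$ as in \S\ref{sec:bundle}. We may therefore assume that $t\in\CC(C)$.

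\smallskip
\textit{Step 2: the forms $dh_j$ and $dA_j$ are rational.} Let $0\neq\theta\in\BB$ and $0\neq f\in M$. Put
\[
\Psi(z,t)=\exp\Big(-\sum_j(\alpha,z_j)A_j(t)\Big)\,\theta\big(z+\alpha h(t)\big),\qquad\psi=f\,E^{-(\alpha,\alpha)}\,\Psi .
\]
Apply \eqref{eq:vertex} with $u=\sum z_j\otimes A_j$. Since $Rf\subset M$, the strong residue theorem shows that
\begin{equation}\label{eq:bounded}
\mbox{all Taylor coefficients of $\psi\,dt$ in $z$ lie in $H^0(U,\omega_C(D))$.}
\end{equation}
Differentiating in $t$ gives
\begin{equation}\label{eq:ode}
d\psi=\Big(\sum_jdh_j\,\partial_{\alpha,j}-\sum_jdA_j\,(\alpha,z_j)+\eta\Big)\psi\qquad\mbox{for some }\eta\in\CC((t))\,dt .
\end{equation}

The $2g+1$ series $\psi$, $\partial_{\alpha,j}\psi$, $(\alpha,z_j)\psi$ are linearly independent over $\CC((t))$. Indeed, up to a common invertible factor they have the same span as
\[
\theta(z+\alpha h(t)),\qquad(\partial_{\alpha,j}\theta)(z+\alpha h(t)),\qquad(\alpha,z_j)\,\theta(z+\alpha h(t)).
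\]
These are power series in $t$ and $z$, and their values at $t=0$ are independent over $\CC$ by Lemma \ref{lem:zero}(i). So \eqref{eq:ode} is a linear system for $dh_j,dA_j,\eta$ with a unique solution. By \eqref{eq:bounded} the system is defined over $\CC(C)$, and hence so is the solution.

Thus $h_j$ and $A_j$ are abelian integrals, and $\Psi$ continues analytically along all paths in $C$ that avoid a finite set. For a general point $p\in C$ and any branch, $\psi(\cdot,p)$ is proportional to
\begin{equation}\label{eq:transl}
\theta\,e^{\alpha\otimes k(p)},\qquad\mbox{where}\qquad k(p)=\sum_j\big(h_j(p)A_j-A_j(p)h_j\big)\in F^\perp/F .
\end{equation}

\smallskip
\textit{Step 3: these forms are regular on $U$.} Let $Q\in U$. By \eqref{eq:bounded}, we may multiply $\psi$ by a power of a local coordinate so that all its coefficients are regular at $Q$ and $\psi(\cdot,Q)\neq0$. This changes only $\eta$ in \eqref{eq:ode}. We claim that the formal series $\psi(\cdot,Q)$ is a translate of $\theta$.

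Take general points $p_n\to Q$, and write $\psi_n:=\psi(\cdot,p_n)=c_ne^{\ell_n}\theta_n$ with $\theta_n(z)=\theta(z+z^{(n)})$. By \eqref{eq:quasi}, we can choose the $z^{(n)}$ in a compact set, and then assume that they converge. For every constant vector field $\xi$ on $\hh^g$,
\[
\theta_n\,\xi(\psi_n)-\psi_n\,\xi(\theta_n)=\xi(\ell_n)\,\theta_n\psi_n .
\]
The left side converges coefficientwise, and $\theta_n\psi_n$ converges coefficientwise to a nonzero series. So the linear forms $\ell_n$ converge. Then the $c_n$ converge too, and the claim follows.

Suppose that the operator-valued form in \eqref{eq:ode} has a pole at $Q$. Since $d\psi$ is regular there, the leading coefficient of the pole annihilates $\psi(\cdot,Q)$. This contradicts Lemma \ref{lem:zero}(i).

So $dh_j$ and $dA_j$ lie in $H^0(U,\omega_C)$. Together with $F\subset\OO(U)/\CC=F_C$, this gives $F^\perp\subset F_C^\perp$. Hence $F_C\subset F^{\perp\perp}=F$, and $F=F_C$.

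\smallskip
\textit{Step 4: the lattice.} Continuation along a loop $\gamma$ in $U$ adds to $k(p)$ the element $\lambda_\gamma\in F^\perp/F$ defined by $\langle k,\lambda_\gamma\rangle=\oint_\gamma dk$ for all $k\in F^\perp$. Since $L_C$ is unimodular, the $\lambda_\gamma$ are exactly the elements of $L_C$.

As $\psi$ is single-valued, \eqref{eq:transl} shows that $\theta$ is an eigenvector of $e^{\alpha\otimes\lambda_\gamma}$. This holds for every nonzero $\theta\in\BB$, so the operator is a scalar on $\BB$. Lemma \ref{lem:zero}(iii) gives $m(\alpha)L_C\subset L$.
\end{proof}

\begin{remark}
When $R$ is dense in $\CC((t))$, Step 1 needs neither theta functions nor equivariance. Lemma \ref{lem:reduce} and \eqref{eq:vertex} then show that any Lie subalgebra of $\LL(V)$ containing $\hh\otimes(F\oplus\CC)$ and a nonzero mode of nonzero charge has zero coinvariants.
\end{remark}

\subsection{Annihilators of conformal blocks}
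It remains to treat the points with $F=F_C$ at which $L$ is commensurable with $L_C$. For these we use the following fact about curves.

\begin{lemma}\label{lem:one}
Let $\alpha\neq0$. If $X\in\LL^\alpha$ kills one nonzero $\phi\in\BB(a_C,\Gamma)$, then it kills all of $\BB(a_C,\Gamma)$.
\end{lemma}

\begin{proof}
We may assume that $t\in\CC(C)$. Define $W$ and $M$ using $\BB=\CC\phi$. Call $s$ \textit{rational} if $s\in V^\alpha\otimes\CC(C)$. For rational $s$, the residue theorem and \S\ref{sec:curves} give vectors $w_Q\in V^\alpha$, almost all zero, such that
\begin{equation}\label{eq:res}
\phi'\circ X_s=-\sum_{Q\in U}\phi'_Q(w_Q,\cdot)\qquad\mbox{for every conformal block }\phi'.
\end{equation}
Since $\phi_Q$ is a conformal block, for $f\in\OO(U)$ one has
\begin{equation}\label{eq:two}
\phi_Q\big(w,(\beta\otimes f)v\big)=-\sum_{n\geq0}\frac{\partial_x^nf(Q)}{n!}\,\phi_Q(\beta_nw,v).
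\end{equation}
Thus $\phi_Q(w_Q,\cdot)$ lies in the generalized eigenspace of composition with $\alpha\otimes f$ for the eigenvalue $-(\alpha,\alpha)f(Q)$.

Suppose first that $s\in W$ is rational. As $\OO(U)$ separates points, each $\phi_Q(w_Q,\cdot)$ vanishes. The jets of $f$ at $Q$ are arbitrary, so \eqref{eq:two} shows that $\{w\in V^\alpha:\phi_Q(w,\cdot)=0\}$ is stable under all annihilation operators. This space does not contain $e^\alpha$, by Theorem \ref{thm:jac}. It is therefore zero. So all $w_Q$ vanish, and $X_s$ kills every conformal block by \eqref{eq:res}.

It now suffices to show that every $s\in W$ is rational. We first check that $M\subset\CC(C)$. For $f_1\in M$, the form $f_1\,\phi(Y(e^\alpha,t)v)\,dt$ is rational by the strong residue theorem. By Theorem \ref{thm:jac}, the series $\phi(Y(e^\alpha,t)v)$ is rational, and it is nonzero for some $v$. So $f_1$ is rational.

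We conclude by induction on the degree of $s$. The images of $s$ under the operators of Lemma \ref{lem:reduce} are rational by induction, and these operators are defined over $\CC(C)$. Hence $s=s'+e^\alpha\otimes f_1$ with $s'$ rational. By \eqref{eq:res} and \eqref{eq:two}, there are $0\neq f\in\OO(U)$ and $k\geq0$ with $\phi\circ X_{s'}\circ(\alpha\otimes f)^k=0$. Since $\phi\circ X_s=0$, the same equation holds with $e^\alpha\otimes f_1$ in place of $s'$. By \eqref{eq:comm} it says that $f^kf_1\in M$. So $f_1$ is rational, and so is $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schottky}]
If $F=F_C$ and $mL_C\subset L$, the definition in \S\ref{sec:group} gives
\begin{equation}\label{eq:incl}
\BB(a,\Gamma)\subset\BB(a_C,m\Gamma)\qquad\mbox{and}\qquad\BB(a_C,\Gamma)\subset\BB(a_C,m\Gamma).
\end{equation}

(ii) One implication is Theorem \ref{thm:curve}. For the other, take $m=m(\alpha)$. By \eqref{eq:incl} and Theorem \ref{thm:jac}, the elements of $\BB(a,\Gamma)$ are conformal blocks of $V_{m\Gamma}\subset V$. So they are killed by the outgoing modes of $e^\alpha$ on $C$, which are not all zero.

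(iii) In this case $\LL^{\mathrm{out}}(a)\subset\LL^0$ by (ii). It contains $\hh\otimes F$ and the zero modes. By Lemma \ref{lem:zero}(ii), its space of coinvariants is $V^0/(\hh\otimes F)V^0\cong\Sym(\hh^g)$.

(i) At an extended Jacobian, the usual Lie algebra of outgoing states has the required property by Theorem \ref{thm:jac}. Conversely, suppose that $\widehat{\VV}(a,V)=V/\mathfrak{g}V$. Then $\mathfrak{g}\subset\LL^{\mathrm{out}}(a)$, so $\BB(a,\Gamma)$ is the space of all functionals killed by $\LL^{\mathrm{out}}(a)$. It is finite-dimensional, so (iii) shows that $F=F_C$ for a coordinatized curve. This curve is determined by $F$.

We claim that $\LL^{\mathrm{out}}(a)$ kills $\BB(a_C,\Gamma)$. In charge zero this follows from Lemma \ref{lem:zero}(ii). Let $0\neq X\in\LL^{\mathrm{out}}(a)\cap\LL^\alpha$ with $\alpha\neq0$, and put $m=m(\alpha)$. By (ii) and the first inclusion in \eqref{eq:incl}, $X$ kills a nonzero element of $\BB(a_C,m\Gamma)$. By Lemma \ref{lem:one} for the lattice $m\Gamma$, it kills all of this space. The second inclusion gives the claim.

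Thus $\BB(a_C,\Gamma)\subset\BB(a,\Gamma)$, and the two are equal by Lemma \ref{lem:theta}. In particular, $e^{\alpha\otimes\lambda}$ acts trivially on $\BB(a,\Gamma)$ for $\alpha$ primitive and $\lambda\in L_C$. Lemma \ref{lem:zero}(iii) gives $L_C\subset L$. Both lattices are unimodular, so $L=L_C$ and $a=a_C$.
\end{proof}

\end{document}
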